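\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ghd}{\mathrm{GHD}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}

\title{On the spectrum of generalized Howell designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the existence of doubly resolvable packings. A \emph{generalized Howell design} $t$-$\ghd_k(s,v;\lambda)$ places $k$-subsets of a $v$-set in some cells of an $s\times s$ array, so that every row and column partitions the $v$-set and no $t$-subset is covered more than $\lambda$ times.

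We prove that if $v$ is large in terms of $k$ alone, then a $2$-$\ghd_k(s,v;\lambda)$ exists if and only if $k\mid v$ and $v/k\le s\le\lambda(v-1)/(k-1)$. For $k=3$ and $\lambda=1$, Abel, Bailey, Burgess, Danziger and Mendelsohn conjectured that these conditions suffice with few exceptions for each number of empty cells per row. Our result shows that there are only finitely many exceptions altogether.

For general $t$ and large $v$, the obvious necessary conditions are sufficient whenever $t$-$(v,k,\lambda)$ are admissible parameters for a design, and in particular whenever $t=k$. For all other parameters we construct every side up to a gap below the counting bound, and the gap is best possible up to a constant factor. We also give a condition under which every side up to the Johnson bound occurs, and an exact criterion for $t=3$. All results hold for any fixed number of mutually orthogonal resolutions.
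\end{abstract}

{\bf Keywords:} Generalized Howell designs, orthogonal resolutions, packings.

{\bf MSC2020:} Primary: 05B15, 05B40; Secondary: 05B05, 05B07

\section{Introduction}

A design with two orthogonal resolutions can be displayed in a square array. Generalized Howell designs are the arrays which arise when the design need only be a packing. They range from superimposed orthogonal Latin squares, which have no empty cells, to Kirkman squares, which have no unused pairs. We show that, for large orders, every intermediate case occurs.

\subsection{Definition and known results}

\begin{definition}[\cite{ABBDM}]
Let $2\le t\le k$, let $s,v,\lambda$ be positive integers, and let $X$ be a set of $v$ points. A \emph{generalized Howell design} $t$-$\ghd_k(s,v;\lambda)$ is an $s\times s$ array in which each non-empty cell holds a $k$-subset of $X$, called a \emph{block}, such that:
\begin{enumerate}
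\item the blocks in any row, and the blocks in any column, partition $X$;
\item every $t$-subset of $X$ lies in at most $\lambda$ of the blocks.
\end{enumerate}
We abbreviate $2$-$\ghd_3(s,v;1)$ to $\ghd(s,v)$.
\end{definition}

The case $t=2$ is due to Deza and Vanstone~\cite{DV}, and the case $t=k$ to Rosa~\cite{Rosa}. Counting the blocks in a row, and the $t$-sets through a point, gives the necessary conditions
\begin{equation}\label{nec}
k\mid v\qquad\text{and}\qquad \frac vk\le s\le\lambda\binom{v-1}{t-1}\Big/\binom{k-1}{t-1}.
\end{equation}
For ordinary Howell designs the existence problem has been solved.

\begin{theorem}[Stinson~\cite{Stinson}; Anderson, Schellenberg and Stinson~\cite{ASS}]
For $t=k=2$ and $\lambda=1$, the conditions \eqref{nec} are sufficient unless $(s,v)\in\{(2,4),(3,4),(5,6),(5,8)\}$.
\end{theorem}

For larger blocks, most work concerns the two ends of the interval in \eqref{nec}, with $t=2$. The side $s=v/k$ is supplied by $k$ mutually orthogonal Latin squares. At the upper end, Lamken~\cite{Lamken} proved the asymptotic existence of block designs with mutually orthogonal resolutions, and a $\ghd(\lfloor(v-1)/2\rfloor,v)$ is known for all but finitely many multiples $v$ of $3$~\cite{ACCLWW,CLLM}. Further families with $k=3$ appear in~\cite{DAW,WCF}. The closest work to ours is the following.

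\begin{theorem}[Abel, Bailey, Burgess, Danziger and Mendelsohn~\cite{ABBDM}]\label{old}
A $\ghd(n+1,3n)$ exists for all $n\ge7$, and a $\ghd(n+2,3n)$ exists for all $n\ge6$. The proportions of empty cells in the designs $\ghd(s,v)$ come arbitrarily close to every number in $[0,5/18]$.
\end{theorem}

These authors conjectured that a $\ghd(n+e,3n)$ exists whenever \eqref{nec} allows it, apart from a small number of exceptions for each $e$. They also asked whether $[0,5/18]$ can be replaced by the full interval $[0,1/3)$.

Theorem~\ref{main2} below shows that \eqref{nec} is sufficient for $t=2$, for every $k$ and $\lambda$, once $v$ is large in terms of $k$. This proves the conjecture with finitely many exceptions in total, and answers the question. Theorem~\ref{maint} treats all $t\ge3$, and in particular settles Rosa's case for large $v$. To our knowledge, the whole interval in \eqref{nec} had not been covered for any $k\ge3$.

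\subsection{GHDs as hypergraph decompositions}

Our main tool is a decomposition theorem of Keevash~\cite{K2,K3}. He used it to construct resolvable $t$-designs, by naming each parallel class with a set of $t-1$ auxiliary vertices. For $t=2$ one can add a vertex for each row and each column, as in the description of GHDs as generalized packings~\cite{ABBDM,BB}. The theorem then applies fairly directly, once the covered pairs and the filled cells have been chosen quasirandomly.

Two further problems arise for $t\ge3$. First, a cell would now be named by $2t-2$ vertices, whereas a decomposition controls only $t$-sets. We therefore construct an array consisting of about $v^{t-2}$ subarrays along the diagonal, each with side of order $v$. A subarray is named by $t-2$ vertices, and a cell within it by two more. Second, to reach the largest sides we need small, regular and evenly spread sets of uncovered $t$-sets. These are constructed in Section~\ref{spectrum}.

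\section{Terminology}

\subsection{Resolutions and multigraphs}

Throughout, $k\ge2$ and $d\ge2$ are fixed, $X$ is a set of $v$ points, and $n=v/k$. Asymptotic notation refers to $v\to\infty$. Estimates are uniform over the sets and vertices occurring in them, and implied constants may depend on the fixed parameters and on the constants in the hypotheses.

A \emph{resolution} of a multiset of blocks is a partition of it into \emph{classes}, each of which partitions $X$. Copies of a repeated block are regarded as different blocks. Two resolutions are \emph{orthogonal} if a class of one and a class of the other always share at most one block. A \emph{$d$-system of side $s$} is a multiset of $k$-subsets of $X$ with $d$ pairwise orthogonal resolutions, each having $s$ classes. It is a $t$-$\ghd^d_k(s,v;\lambda)$ if no $t$-set lies in more than $\lambda$ blocks. The case $d=2$ is the original definition, and \eqref{nec} is necessary for every $d$. For $t=k=2$ and $\lambda=1$ these are the $d$-dimensional Howell designs; see~\cite{DLW}.

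The disjoint union of $d$-systems on $X$ of sides $s$ and $s'$ is a $d$-system of side $s+s'$. We call it their \emph{diagonal sum}.

An \emph{$r$-multigraph} $G$ gives each $r$-set $I$ a non-negative integer multiplicity $G(I)$. Its \emph{edges} are the sets of positive multiplicity, and it is an \emph{$r$-graph} if no multiplicity exceeds~$1$. We write $K^r$ for the complete $r$-graph, and $\deg_G(I)$ for the number of edges containing a set $I$, counted with multiplicity. We call $G$ \emph{bounded} if every $(r-1)$-set has degree $O(1)$, and \emph{$q$-divisible} if $\binom{q-|I|}{r-|I|}$ divides $\deg_G(I)$ whenever $|I|\le r$.

The \emph{$r$-shadow} $\partial_r\cB$ of a multiset $\cB$ of $q$-sets is the $r$-multigraph which counts the members of $\cB$ containing each $r$-set. It is always $q$-divisible.

\begin{definition}
A $t$-multigraph $G$ on $X$ is \emph{$s$-admissible} if it is $k$-divisible and every point has degree $s\binom{k-1}{t-1}$. It is \emph{typical} if its multiplicities are $O(1)$, their average $\delta$ over all $t$-sets is at least $1/2$, and for every fixed $a$ and all distinct $(t-1)$-sets $I_1,\dots,I_a$,
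\begin{equation}\label{typ}
\sum_{x\notin I_1\cup\dots\cup I_a}\ \prod_{i=1}^aG(I_i\cup\{x\})=(1+o(1))\,\delta^av.
\end{equation}
\end{definition}

For example, if $1\le\lambda=O(1)$, then a multigraph $\lambda K^t-L$ is typical whenever all $(t-1)$-sets have degree $o(v)$ in the multigraph $L$.

\subsection{Partite decompositions}

Fix $q>r\ge1$ and an $r$-graph $H$ whose $q$ vertices are partitioned into parts $P_i$. Let $V$ be a set with corresponding parts $V_i$. The \emph{index} of a set of vertices is the list of the sizes of its intersections with the parts. The indices of the edges of $H$ are called \emph{types}. The \emph{degree vector} of a set lists, for each type, the number of edges of that type containing it.

A \emph{complex} $\cK$ on $V$ is a family of sets, called \emph{faces}, which contains all singletons and is closed under taking subsets, and in which each face has at most $|P_i|$ vertices in $V_i$.

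\begin{theorem}[Keevash]\label{keevash}
There is an integer $h=h(q)$ with the following property. Suppose that $|V|=\Theta(v)$ and that $|V_i|\ge2^{-50q^3}|V|$ for all $i$. Let $\cK$ be a complex on $V$, and let $J$ be an $r$-multigraph whose edges are precisely the faces whose index is a type. Suppose that:
\begin{enumerate}
\item[(D)] for each $I\subseteq V$ with $|I|\le r$, the degree vector of $I$ in $J$ is an integer combination of the degree vectors in $H$ of sets with the same index as $I$;
\item[(R)] the faces of size $q$ can be given positive weights, all of order $\Theta(v^{r-q})$, so that those containing any edge $I$ have total weight $(1+o(1))J(I)$;
\item[(E)] for each $i$ and any faces $F_1,\dots,F_h$, each with fewer than $|P_i|$ vertices in $V_i$, there are $\Omega(v)$ vertices $x\in V_i$ such that $F_1\cup\{x\},\dots,F_h\cup\{x\}$ are all faces.
\end{enumerate}
Then, for large $v$, $J$ decomposes into copies of $H$, each of which maps every $P_i$ into $V_i$ and has a face as its vertex set.
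\end{theorem}

This is a special case of \cite[Theorem~5.15]{K3}, with one colour; see also \cite[Section~7]{K2}. The labelled complex $\Phi$ used there consists of all part-preserving injections from subsets of $V(H)$ onto faces. Condition (D) is Keevash's divisibility condition. Sharing the weight of each face equally among its labellings turns (R) into his regularity condition. Applying (E) one vertex at a time gives his extendability condition, with a constant parameter $\omega$.

\section{Construction methods}

\subsection{Random differences}

We first choose the covered pairs and the filled cells. The concentration inequalities used in this paper can be found in \cite[Chapter~2]{JLR}.

\begin{lemma}\label{random}
Let $v=kn$ and $n\le s\le2v$.
\begin{enumerate}
\item[(i)] There is a typical $s$-admissible $2$-multigraph on $X$ with multiplicities at most $\lceil s(k-1)/(v-1)\rceil$.
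\item[(ii)] There is a $d$-partite graph $\Gamma(s)$ with parts of size $s$, which is $n$-regular between any two parts, such that for every fixed $a$, any $a$ vertices outside a part have $(1+o(1))(n/s)^as$ common neighbours in that part.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $s(k-1)=c(v-1)+\Delta$ with $0\le\Delta<v-1$, and put $\delta=s(k-1)/(v-1)$. Both $v(k-1)$ and $v(v-1)$ are even, so $v\Delta$ is even. Take $X=\Z_v$. Form $D\subseteq\Z_v\setminus\{0\}$ by including each set $\{g,-g\}$ independently with probability $\Delta/(v-1)$. Give $\{x,y\}$ multiplicity $c+1$ if $x-y\in D$, and multiplicity $c$ otherwise.

For distinct $x_1,\dots,x_a$, the sets $\{\pm(x-x_i)\}$ are distinct for all but $O(1)$ points $x$. So the sum in \eqref{typ} has expectation $\delta^av+O(1)$, and each random choice affects it by $O(1)$. By the bounded differences inequality, it is within $v^{2/3}$ of its expectation except with probability $\exp(-\Omega(v^{1/3}))$. The same is true of $|D|$. By a union bound we can choose $D$ so that all these estimates hold, for all $a$ up to a bound which tends slowly to infinity.

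Now alter $O(v^{2/3})$ choices to make $|D|=\Delta$, using the element $v/2$ if $\Delta$ is odd. This preserves \eqref{typ}. The multigraph is now $s(k-1)$-regular and has $ns\binom k2$ edges, so it is $s$-admissible.

(ii) Let each part be a copy of $\Z_s$. For $i<i'$, join $y$ in part $i$ to $y'$ in part $i'$ when $y'-y\in D_{ii'}$, where all elements of all the sets $D_{ii'}\subseteq\Z_s$ are included independently with probability $n/s$. The same argument gives the common neighbourhood estimates, and $O(v^{2/3})$ alterations make every $|D_{ii'}|$ equal to $n$.
\end{proof}

\subsection{The diagonal construction}

The next theorem constructs all the diagonal subarrays at once.

\begin{theorem}[Diagonal Construction]\label{diagonal}
Let $2\le t\le k$ and $v=kn$, and let $G$ be a typical $s$-admissible $t$-multigraph on $X$. Suppose that $s=s_1+\dots+s_b$, where $n\le s_i\le2v$ for all $i$, and where $b=1$ if $t=2$. Then, for large $v$, there are $d$-systems of sides $s_1,\dots,s_b$ whose $t$-shadows have sum $G$.
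\end{theorem}

\begin{proof}
Put $\ell=t-2$. Since $s=\Theta(v^{t-1})$, we have $b=\Theta(v^\ell)$. If $\ell=0$, let $T=\{\emptyset\}$. Otherwise, let $W_1,\dots,W_\ell$ be disjoint copies of $\Z_w$, where $w=\lceil b^{1/\ell}\rceil=\Theta(v)$. As $0\le w^\ell-b\le\ell w^{\ell-1}$, we can obtain a set $T$ of exactly $b$ transversals of $W_1,\dots,W_\ell$ by discarding only transversals whose sum lies in $\{1,\dots,\ell\}$. Then all but at most $\ell$ of the completions of any partial transversal of size $\ell-1$ belong to $T$. In either case, rename the summands as $s_\tau$ for $\tau\in T$.

Let $Y_1,\dots,Y_d$ be disjoint sets of size $N=\max s_\tau$. For each $\tau\in T$, form a copy $\Gamma_\tau$ of $\Gamma(s_\tau)$ by injecting its $i$th part into $Y_i$ for each $i$. Choose all these injections uniformly and independently at random.

Let $V$ have parts $X,W_1,\dots,W_\ell,Y_1,\dots,Y_d$, and put $q=k+\ell+d$. The ratios of the part sizes are bounded independently of $d$. The conclusion for $d$ implies that for any smaller value, so we may assume that $d$ is large enough for the size condition of Theorem~\ref{keevash} to hold. Define a $t$-multigraph $J$ on $V$ with the following edges:
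\begin{itemize}
\item type $0$: the edges of $G$, with their multiplicities;
\item type $i$: the sets $\tau\cup\{y,x\}$ with $\tau\in T$, $y\in Y_i\cap V(\Gamma_\tau)$ and $x\in X$, once each;
\item type $(i,i')$, for $i<i'$: the sets $\tau\cup\{y,y'\}$, where $\tau\in T$ and $yy'$ is an edge of $\Gamma_\tau$ between $Y_i$ and $Y_{i'}$, once each.
\end{itemize}
Let $H$ have a part $P$ of size $k$ corresponding to $X$, and singleton parts $\{w_i\}$ and $\{y_i\}$ corresponding to $W_i$ and $Y_i$. Its edges are the $t$-subsets of $P$, the sets $\{w_1,\dots,w_\ell,y_i,x\}$ with $x\in P$, and the sets $\{w_1,\dots,w_\ell,y_i,y_{i'}\}$ with $i<i'$.

The faces of $\cK$ are the sets $A\cup\sigma\cup Z$ such that:
\begin{itemize}
\item $A\subseteq X$, $|A|\le k$, and every $t$-subset of $A$ is an edge of $G$;
\item $\sigma$ and $Z$ are partial transversals of the $W_i$ and of the $Y_i$, respectively;
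\item if $|\sigma|=\ell$, then $\sigma\in T$ and $Z$ is a set of pairwise adjacent vertices of $\Gamma_\sigma$.
\end{itemize}
This is a complex, and the edges of $J$ are exactly its faces whose index is a type. We verify (D), (R) and (E).

\medskip\noindent\emph{Condition (D).}
Sets of the same index in $H$ have the same degree vector. We show that the degree vector of each $I$ in $J$ is an integer multiple of the corresponding vector in $H$. If $I\subseteq X$ and $|I|\ge2$, only type $0$ occurs, and this follows from the $k$-divisibility of $G$.

If $I\not\subseteq X$, every edge containing $I$ contains exactly one $\tau\in T$. So the degree vector of $I$ is the sum of those of the sets $I\cup\tau$, over all $\tau\in T$ containing $I\cap\bigcup W_i$. In $H$, adjoining $w_1,\dots,w_\ell$ to a set not contained in $P$ does not change its degree vector. Thus, when $I\not\subseteq X$, we may assume that $I$ contains some $\tau\in T$.

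There is nothing to prove if $I$ is an edge or lies in no edge. The remaining cases are listed below, with $x\in X$ and $y\in V(\Gamma_\tau)$. The last row refers to the types which involve the part containing $y$; the other types contribute zero in both $J$ and $H$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccc|c}
I&\text{type }0&\text{type }i&\text{type }(i,i')&\text{multiplier}\\ \hline
\emptyset&ns\binom kt&kns&ns&ns\\
\{x\}&s\binom{k-1}{t-1}&s&0&s\\
\tau\quad(\ell\ge1)&0&kns_\tau&ns_\tau&ns_\tau\\
\tau\cup\{x\}\quad(\ell\ge1)&0&s_\tau&0&s_\tau\\
\tau\cup\{y\}&0&kn&n&n
\end{array}
\]

\medskip\noindent\emph{Condition (R).}
Give a face $A\cup\tau\cup Z$ of size $q$ the weight $\alpha(A)\beta_\tau$, where
\[
\alpha(A)=\frac{\prod_{I\subseteq A,\,|I|=t}G(I)}{\delta^{\binom kt}\binom vk},
\qquad
\beta_\tau=\frac{ns_\tau}{s_\tau^d\,(n/s_\tau)^{\binom d2}}.
\]
This weight has order $v^{-k}v^{2-d}=v^{t-q}$.

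Choose the points of $A$ one at a time, using \eqref{typ} and the identity $\delta\binom vt=ns\binom kt$. Up to factors $1+o(1)$, the sum of $\alpha(A)$ is $1$ over all $A$, is $1/n$ over those containing a given point, and is $G(I)/(ns)$ over those containing a given edge $I$.

Similarly, give each $d$-clique of $\Gamma_\tau$ weight $\beta_\tau$, and use Lemma~\ref{random}(ii). Up to factors $1+o(1)$, the total weight is $ns_\tau$ over all cliques, is $n$ over those containing a given vertex, and is $1$ over those containing a given edge.

Hence, up to such a factor, an edge $I$ of type $0$ receives weight $\frac{G(I)}{ns}\sum_\tau ns_\tau=G(I)$. An edge of type $i$ receives weight $\frac1n\cdot n=1$, and an edge of type $(i,i')$ receives weight $1\cdot1=1$.

\medskip\noindent\emph{Condition (E).}
For the part $X$ this follows from \eqref{typ}, as the multiplicities of $G$ are $O(1)$.

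For a part $Y_i$, only faces containing some $\tau\in T$ restrict the new vertex. For each such $\tau$, let $Z_\tau$ be the union of the sets $Z$ of the given faces containing it. We need $\Omega(v)$ vertices of $Y_i$ which, for each of these $\tau$, belong to $\Gamma_\tau$ and are adjacent there to all of $Z_\tau$. Fix the transversals $\tau$ and the preimages of the sets $Z_\tau$ in the graphs $\Gamma(s_\tau)$. The common neighbourhoods are then at most $h$ independent uniformly random subsets of $Y_i$, with prescribed sizes $\Omega(v)$. By the hypergeometric tail bound, their intersection has size $\Omega(v)$ except with probability $\exp(-\Omega(v))$.

For a part $W_i$, only faces with $|\sigma|=\ell-1$ restrict the new vertex. For each such $\sigma$, let $Z_\sigma$ be the union of the sets $Z$ of the given faces containing it. Say that $\tau\in T$ \emph{accepts} $Z_\sigma$ if $Z_\sigma\subseteq V(\Gamma_\tau)$ and any two vertices of $Z_\sigma$ in different parts are adjacent in $\Gamma_\tau$. By Lemma~\ref{random}(ii), there are $\Omega(v^{|Z_\sigma|})$ assignments of preimages to the vertices of $Z_\sigma$ for which this happens. These are disjoint events, each of probability at least $N^{-|Z_\sigma|}$, so acceptance has probability $\Omega(1)$.

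For all but $O(1)$ vertices $x\in W_i$, all the sets $\sigma\cup\{x\}$ lie in $T$. Different pairs $(\sigma,x)$ give different transversals, and hence independent events. By Chernoff's inequality, except with probability $\exp(-\Omega(v))$, there are $\Omega(v)$ vertices $x$ such that $\sigma\cup\{x\}$ accepts $Z_\sigma$ for every $\sigma$. Each of them extends all the given faces.

Only polynomially many events have been considered, so some choice of the injections satisfies (E).

\medskip
Theorem~\ref{keevash} now decomposes $J$ into copies of $H$. For each copy, with vertex set $A\cup\tau\cup Z$, put the block $A$ in a multiset $\cB_\tau$, and call the vertex of $Z$ in $Y_i$ its $i$th label. Each edge of type $i$ is used once, so the blocks of $\cB_\tau$ with a given label in $Y_i\cap V(\Gamma_\tau)$ partition $X$. This gives $d$ resolutions of $\cB_\tau$, each with $s_\tau$ classes. They are pairwise orthogonal because no edge of type $(i,i')$ is used twice. Finally, the edges of type $0$ show that $\sum_\tau\partial_t\cB_\tau=G$.
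\end{proof}

\subsection{Decompositions with small intersections}

The following lemma is needed only for $t\ge3$. Designs with this intersection property appear in the work of Glock, K\"uhn, Lo and Osthus~\cite{GKLO} and of Wang, Li and Shi~\cite{WLS}. We need to allow a bounded perturbation $E$, so we include a proof.

\begin{lemma}\label{separated}
Fix $q>r\ge1$ and $\mu\ge1$. Let $E$ be a bounded $r$-multigraph on $X$ such that $\mu K^r+E$ is $q$-divisible. For large $v$, there is a family $\cD$ of distinct $q$-sets, any two sharing at most $r$ points, such that $\partial_r\cD=\mu K^r+E$.
\end{lemma}

\begin{proof}
We use the following consequence of Theorem~\ref{keevash}.
\begin{quote}
$(*)$ Let $R$ be a bounded $r$-graph and $\cF$ a bounded $(r+1)$-graph. If $K^r-R$ is $q$-divisible, then it is the $r$-shadow of a family of $q$-sets containing no edge of $\cF$.
\end{quote}
Here $H$ is complete with a single part, and the faces are the sets of size at most $q$ which contain no edge of $R$ or $\cF$. (If $r=1$, discard the points in $R$.) A face of size less than $q$ is extended by all but $O(1)$ points. This gives (E), and also (R) with all weights equal to $\binom v{q-r}^{-1}$.

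We choose $\cD$ in three stages. At each step, $\cF$ denotes the family of $(r+1)$-subsets of the $q$-sets already chosen. It will remain bounded.

First, add $O(1)$ points so that the number of points is congruent to $q$ modulo $(q!)^2$. The complete $r$-graph on the enlarged set is $q$-divisible. Decompose it by $(*)$, and keep only the $q$-sets inside $X$. An $(r-1)$-subset of $X$ lies in one $q$-set with each added point, so the uncovered $r$-subsets of $X$ form a bounded $r$-graph. Do this $\mu-1$ times. It remains to cover $K^r+E'$, where $E'$ is bounded.

Second, we enlarge each edge of $E'$, counted with multiplicity, to a $q$-set. There are $q-r$ rounds, and in each round every set gains one point. Suppose that at the start of a round each $(r-1)$-set lies in at most $C$ of these sets, and put $D=2^{q+1}C$. The \emph{load} of a pair $(I,x)$, where $|I|=r-2$, is the number of sets which contained $I$ at the start of the round and have since received $x$. Process the sets in turn, adding to a set $A$ a point $x\notin A$ such that:
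\begin{enumerate}
\item no $r$-subset of $A\cup\{x\}$ containing $x$ lies in any of the sets being enlarged, in their current state;
\item $A\cup\{x\}$ contains no edge of $\cF$;
\item $(I,x)$ has load less than $D$ for every $(r-2)$-subset $I$ of $A$.
\end{enumerate}
The third condition is void when $r=1$. Otherwise, the loads for a given $I$ sum to at most $Cv$, so this condition excludes at most $2^qCv/D=v/2$ points. Every $(r-1)$-set stays in at most $C+(r-1)D$ sets, so the first two conditions exclude $O(1)$ points. Thus all rounds can be completed.

By the first condition, the resulting $q$-sets have shadow $E'+R$, where $R$ is a bounded $r$-graph. Moreover, an $r$-set shared by two of them must be the edge from which both began, so they share at most $r$ points.

Third, $K^r-R$ is $q$-divisible, since it differs from $\mu K^r+E$ by a shadow. One more application of $(*)$ completes $\cD$.
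\end{proof}

\section{Existence of GHDs with $t=2$}

\begin{theorem}\label{main2}
For all $k,d\ge2$ there is an integer $v_0$ such that, for all $v\ge v_0$ and all positive integers $s$ and $\lambda$, a $2$-$\ghd_k^d(s,v;\lambda)$ exists if and only if
\[
k\mid v\qquad\text{and}\qquad\frac vk\le s\le\frac{\lambda(v-1)}{k-1}.
\]
\end{theorem}

\begin{proof}
Necessity is \eqref{nec}. For $n\le s'\le2v$, Lemma~\ref{random}(i) and Theorem~\ref{diagonal} give a $d$-system of side $s'$ which covers each pair at most $\lceil s'(k-1)/(v-1)\rceil$ times. This requires $v$ to be large only in terms of $k$ and $d$.

Write $s=c(v-1)+s'$, with $c\ge0$ and $n\le s'<n+v-1$. Take the diagonal sum of $c$ such systems of side $v-1$ and one of side $s'$. The number of blocks containing a pair is at most
\[
c(k-1)+\left\lceil\frac{s'(k-1)}{v-1}\right\rceil=\left\lceil\frac{s(k-1)}{v-1}\right\rceil\le\lambda.\qedhere
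\]
\end{proof}

\begin{corollary}\label{conj}
A $\ghd(n+e,3n)$ exists for all but finitely many pairs of integers $(n,e)$ with $0\le e\le(n-1)/2$. Every rational number in $[0,1/3)$ is the exact proportion of empty cells in some $\ghd(s,v)$.
\end{corollary}

\begin{proof}
The first statement is Theorem~\ref{main2} with $k=3$, $d=2$ and $\lambda=1$. Given a rational $\pi\in[0,1/3)$, take a large $s$ with $\pi s$ an integer, and put $v=3(1-\pi)s$. Then $3\mid v$ and $2s+1\le v\le3s$, so a $\ghd(s,v)$ exists. It has $\pi s$ empty cells in each row.
\end{proof}

\section{GHDs across the spectrum for $t\ge3$}\label{spectrum}

For $1\le i\le t$, put
\[
\lambda_i=\lambda\binom{v-i}{t-i}\Big/\binom{k-i}{t-i},
\]
so that the upper bound in \eqref{nec} is $\lambda_1$. For $t\ge3$, rounding can lower this bound considerably. Put $U_t=\lambda$, and for $i=t-1,\dots,1$ define integers $U_i$ and $\rho_i$ by
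\[
(v-i)U_{i+1}=(k-i)U_i+\rho_i,\qquad0\le\rho_i<k-i.
\]
By downward induction on $i$, no $i$-set lies in more than $U_i$ blocks of a GHD. Hence $s\le U_1$. This is the bound of Johnson~\cite{Johnson}, applied to the blocks through a point. In this section we prove the following theorem.

\begin{theorem}\label{maint}
Let $3\le t\le k$ and $d\ge2$. There are constants $v_0$ and $C$, depending only on $k$ and $d$, such that the following hold for every multiple $v\ge v_0$ of $k$ and every $\lambda\ge1$.
\begin{enumerate}
\item[(i)] Suppose that no positive term of $\rho_1,\dots,\rho_{t-1}$ is followed by a zero. Then a $t$-$\ghd_k^d(s,v;\lambda)$ exists if and only if $v/k\le s\le U_1$.
\item[(ii)] Suppose that some $\lambda_i$ is not an integer, and let $j$ be the largest such $i$. Then a $t$-$\ghd_k^d(s,v;\lambda)$ exists whenever $v/k\le s\le\lambda_1-Cv^{j-1}$, and none exists with $s>\lambda_1-v^{j-1}/C$.
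\item[(iii)] A $3$-$\ghd_k^d(s,v;\lambda)$ exists if and only if $s\ge v/k$ and some multiset of $k$-subsets of $X$ covers every point exactly $s$ times and every triple at most $\lambda$ times.
\end{enumerate}
\end{theorem}

If all the $\lambda_i$ are integers, then $U_i=\lambda_i$ and all the remainders vanish. Part (i) therefore has the following consequence.

\begin{corollary}\label{designs}
Let $v\ge v_0$ be a multiple of $k$, and suppose that $\lambda_1,\dots,\lambda_{t-1}$ are integers, as they always are when $t=k$. Then a $t$-$\ghd_k^d(s,v;\lambda)$ exists if and only if $v/k\le s\le\lambda_1$. In particular, there is a $t$-$(v,k,\lambda)$ design with $d$ mutually orthogonal resolutions.
\end{corollary}

From now on, $t\ge3$ and $v=kn$. We first show that one suitable multigraph $L$ of uncovered $t$-sets yields a whole interval of sides.

\begin{lemma}\label{interval}
Let $L\le\lambda K^t$ be a $t$-multigraph in which every $(t-1)$-set has degree at most $c$, and suppose that $\lambda K^t-L$ is $S$-admissible. If $v$ is large in terms of $k$, $d$ and $c$, then a $t$-$\ghd_k^d(s,v;\lambda)$ exists whenever $n\le s\le S$.
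\end{lemma}

\begin{proof}
Suppose first that $\lambda\le c+2\cdot k!+1$. Then $G=\lambda K^t-L$ is typical and $S=\Theta(v^{t-1})$. Every integer which is at least $n$ is a sum of integers in $[n,2n)$. So if $s=S$ or $s\le S-n$, we can write $S$ as such a sum, with some of the terms adding up to $s$. Apply Theorem~\ref{diagonal}, and take the diagonal sum of the systems corresponding to those terms.

If $S-n<s<S$, start with the design of side $S$. Delete the blocks in $S-s$ classes of its first resolution, chosen uniformly at random. A given $(t-1)$-set lies in $O(v)$ blocks, at most one in each class. The number of these which are deleted is hypergeometric with mean $O(vn/S)=O(1)$, so it exceeds $\sqrt v$ with probability $\exp(-\Omega(\sqrt v))$. Hence some choice deletes at most $\sqrt v$ blocks through every $(t-1)$-set. The $t$-shadow of the remaining blocks is then typical and $s$-admissible. Applying Theorem~\ref{diagonal} to this shadow gives a design of side $s$.

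For larger $\lambda$ we use induction, with $v$ and $L$ unchanged. The multigraph $k!\,K^t$ is $S_0$-admissible, where $S_0=k!\binom{v-1}{t-1}/\binom{k-1}{t-1}$. So the first case gives a $t$-$\ghd_k^d(S_0,v;k!)$. Also $(\lambda-k!)K^t-L$ is $(S-S_0)$-admissible, so by induction every side in $[n,S-S_0]$ occurs with $\lambda-k!$ in place of $\lambda$. Diagonal sums supply the sides in $[n+S_0,S]$. These two intervals cover $[n,S]$, because $(\lambda-2\cdot k!)K^t-L\ge K^t$ implies that $S-2S_0\ge n$.
\end{proof}

The next two lemmas construct $L$. Their implied constants depend only on $k$.

\begin{lemma}\label{johnson}
Under the hypothesis of Theorem~\ref{maint}(i), for large $v$ there is a bounded $t$-graph $L$ such that $\lambda K^t-L$ is $U_1$-admissible.
\end{lemma}

\begin{proof}
For $i=1,\dots,t$ we construct a bounded $i$-graph $E_i$ such that $G_i=U_iK^i-E_i$ is $k$-divisible and has all point degrees equal to $U_1\binom{k-1}{i-1}$. Then $L=E_t$ is as required. Since $k\mid v$, we may take $E_1=0$.

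Given $E_i$ with $i<t$, consider
\[
M=\rho_iK^i+(k-i)E_i=\partial_i(U_{i+1}K^{i+1})-(k-i)G_i.
\]
For $0\le a\le i$ we have
\begin{equation}\label{binom}
(k-i)\binom{k-a}{i-a}=(i+1-a)\binom{k-a}{i+1-a}.
\end{equation}
Thus $(k-i)G_i$ is $(i+1)$-divisible, and hence so is $M$.

If $\rho_i=0$, all earlier remainders vanish, so inductively $E_i=0$ and $M=0$; we take $E_{i+1}=0$. If $\rho_i>0$, apply Lemma~\ref{separated} with $r=i$, $q=i+1$ and $\mu=\rho_i$. In both cases we obtain an $(i+1)$-graph $E_{i+1}$ with $\partial_iE_{i+1}=M$. It is bounded, since the multiplicities of $M$ are less than $2k$.

Now $\partial_iG_{i+1}=(k-i)G_i$. For a set $I$ of size $a\le i$, this gives $(i+1-a)\deg_{G_{i+1}}(I)=(k-i)\deg_{G_i}(I)$. By \eqref{binom},
\[
\deg_{G_{i+1}}(I)\Big/\binom{k-a}{i+1-a}=\deg_{G_i}(I)\Big/\binom{k-a}{i-a}.
\]
The right side is an integer, and equals $U_1$ when $a=1$. This completes the induction.
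\end{proof}

\begin{lemma}\label{sparse}
Let $j$ be as in Theorem~\ref{maint}(ii). For large $v$ there is a bounded $t$-multigraph $L\le\lambda K^t$ such that $\lambda K^t-L$ is $S$-admissible for some $S=\lambda_1-O(v^{j-1})$.
\end{lemma}

\begin{proof}
Since $k!\,K^t$ is $k$-divisible and regular, we may assume that $1\le\lambda\le k!$. This reduction does not change $j$. Note that $j<t$.

We will obtain $L$ from a $j$-design whose block size $m$ is bounded and imitates $v$ arithmetically. Fix $u$ with $2^u>(k!)^3$. For each prime $p\le k$, at most one of the $p$ lifts of $v\bmod p^u$ to a residue modulo $p^{u+1}$ lies in $\{0,\dots,j-1\}$. By the Chinese Remainder Theorem there is an integer $m>k$, with $m=O(1)$, such that
\[
m\equiv v\pmod{p^u}\qquad\text{and}\qquad m\not\equiv0,\dots,j-1\pmod{p^{u+1}}
\]
for all primes $p\le k$. In particular $m\equiv v\pmod{(k!)^3}$, and so
\begin{equation}\label{cong}
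\binom{m-a}{t-a}\equiv\binom{v-a}{t-a}\pmod{(k!)^2}\qquad(0\le a\le t).
\end{equation}

Choose a positive integer $\mu=O(1)$ which is congruent to $1$ modulo $(k!)^2$ and is a multiple of the largest divisor of $m!$ coprime to $k!$. For $0\le i<j$, any power of a prime $p\le k$ dividing $m-i$ divides $p^u$, and hence divides $v-i$. Larger primes are accounted for by $\mu$. Therefore $\binom{m-a}{j-a}$ divides $\mu\binom{v-a}{j-a}$ for $0\le a\le j$.

Lemma~\ref{separated} now gives a family $\cD$ of $m$-sets, any two sharing at most $j$ points, with $\partial_j\cD=\mu K^j$. Put $L=\lambda\,\partial_t\cD$. Since $j<t$, this multigraph is bounded and $L\le\lambda K^t$. All points have the same degree in $L$, and this degree is $O(v^{j-1})$.

It remains to show that $G=\lambda K^t-L$ is $k$-divisible. Let $|I|=a\le t$. If $a>j$, then $\deg_G(I)$ is an integer combination of $\lambda\binom{v-a}{t-a}$ and $\lambda\binom{m-a}{t-a}$. Both are multiples of $\binom{k-a}{t-a}$, by the choice of $j$ and \eqref{cong}. Every $j$-set has the same degree
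\[
\nu=\lambda\binom{v-j}{t-j}-\lambda\mu\binom{m-j}{t-j}
\]
in $G$, and $(k!)^2\mid\nu$ by \eqref{cong}. So if $a\le j$, then $\deg_G(I)=\nu\binom{v-a}{j-a}/\binom{t-a}{j-a}$ is a multiple of $k!$, and hence of $\binom{k-a}{t-a}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maint}]
Part (i) follows from Lemmas~\ref{interval} and~\ref{johnson}, and the existence statement in (ii) follows from Lemmas~\ref{interval} and~\ref{sparse}. For non-existence, each $j$-set lies in at most $\lfloor\lambda_j\rfloor\le\lambda_j-1/k!$ blocks. Summing over the $j$-sets through a point gives
\[
s\le\left(\lambda_j-\frac1{k!}\right)\binom{v-1}{j-1}\Big/\binom{k-1}{j-1}=\lambda_1-\Omega(v^{j-1}).
\]

The conditions in (iii) are clearly necessary. Conversely, let $s\ge n$, and let $\cB$ be a multiset as described there, so that $s\le U_1$. Part (i) applies unless $\rho_2=0<\rho_1$. In that case $j=1$, so by (ii) we may assume that $s>\lambda_1-C$. Every point then has degree less than $C\binom{k-1}2$ in $L=\lambda K^3-\partial_3\cB$. Thus $L$ is bounded, and Lemma~\ref{interval} applies with $S=s$.
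\end{proof}

The hypothesis in Theorem~\ref{maint}(i) cannot be omitted.

\begin{example}
Let $t=3$, $k=4$, $\lambda=1$ and $12\mid v$. Then $\rho_2=0$, and $\binom{v-1}2=3U_1+1$. If $s=U_1$, the blocks through a point give edge-disjoint triangles covering all but one edge of the complete graph on the other $v-1$ points. This is impossible, since all degrees in that graph are even.
\end{example}

\section{Conclusion}

Theorem~\ref{main2} and Corollary~\ref{designs} settle the existence of generalized Howell designs of large order in both of their original senses, $t=2$ and $t=k$, uniformly in $\lambda$. For block size three, Corollary~\ref{conj} shows that the conjecture of~\cite{ABBDM} has finitely many exceptions in total, and hence none once the number $e$ of empty cells per row is large.

Two problems remain. First, our threshold $v_0$ comes from Theorem~\ref{keevash} and is not explicit. The method does not list the exceptions, and says nothing about small cases such as a $\ghd(7,18)$.

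Second, for $t\ge4$ and parameters not covered by Theorem~\ref{maint}(i), we determine the gap between the largest side and $\lambda_1$ only up to a constant factor. We expect the criterion in Theorem~\ref{maint}(iii) to hold for every $t$, but have not proved this. By Lemma~\ref{interval}, it would be enough to show that, among packings in which all points lie in equally many blocks, a largest one can be chosen whose uncovered $t$-sets form a bounded multigraph.

\end{document}
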